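\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\W}{\Omega}
\newcommand{\dd}{\delta}
\newcommand{\e}{\epsilon}
\newcommand{\z}{\zeta}
\newcommand{\Lev}{\mathcal L}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Invariant metrics at a non-pseudoconvex point]{Three invariant metrics at a non-pseudoconvex point: a proof without localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Forn\ae ss and Lee on the growth of the Kobayashi, Sibony and Carath\'eodory metrics at a non-pseudoconvex boundary point. One family of discs gives the three upper bounds, and one M\"obius function gives the two nontrivial lower bounds.
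\end{abstract}

\maketitle

\section{Introduction}

The Kobayashi, Sibony and Carath\'eodory metrics $F_K$, $F_S$, $F_C$ agree on the ball. They separate at a boundary point where the Levi form has a negative eigenvalue, which we call a non-pseudoconvex point. Our purpose is to give a direct proof of the following theorem of Forn\ae ss and Lee \cite{FL}. The symbol $\approx$ means that the ratio of the two sides stays between positive constants for all small $\dd>0$.

\begin{thm}\label{main}
Suppose that $P$ is a non-pseudoconvex boundary point of a bounded domain $\W\subset\C^n$, $n\ge2$, with $C^2$ boundary. Denote by $\nu$ a unit complex normal at $P$, and by $P_\dd$ the point of the inner normal with $|P_\dd-P|=\dd$. Then
$$
F_K^\W(P_\dd,\nu)\approx\dd^{-3/4},\qquad
F_S^\W(P_\dd,\nu)\approx\dd^{-1/2},\qquad
F_C^\W(P_\dd,\nu)\approx1 .
$$
\end{thm}

The same argument covers the ring domains for which Krantz \cite{Kr} estimated $F_K$ and Forn\ae ss and Lee estimated $F_S$.

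\begin{thm}\label{ring}
For real $m\ge2$, put $\W=\{(z,w)\in\C^2:1/4<|z|^2+|w|^m<1\}$, $P_\dd=(1/2+\dd,0)$ and $\nu=(1,0)$. Then
$$
F_K^\W(P_\dd,\nu)\approx\dd^{\frac1{2m}-1},\qquad
F_S^\W(P_\dd,\nu)\approx\dd^{\frac1m-1},\qquad
F_C^\W(P_\dd,\nu)\approx1 .
$$
\end{thm}

In \cite{FL}, Theorem \ref{main} is deduced from Theorem \ref{ring} by comparing $\W$ locally with an inner and an outer model. This needs one localization lemma for $F_K$ and another for $F_S$, while $F_C$ is treated by Hartogs extension. Fu \cite{Fu}, Dieu, Nikolov and Thomas \cite{DNT}, and Nikolov and Thomas \cite{NT1,NT2} obtained estimates in other directions and on other models. The arguments on the models are shorter in \cite{NT1,NT2} than in \cite{FL}. But \cite{NT2} is confined to models, and \cite{DNT,NT1} pass to a general domain through the localization lemmas.

Here we work on $\W$ itself and use only two facts about its shape: it contains a Hartogs figure, and it misses a small piece of a cylinder behind $P$. The first fact gives the upper bounds for $F_C$, $F_S$, $F_K$ as the cases $k=0,1,2$ of one family of discs. The second gives the lower bounds for $F_S$ and $F_K$. We need no localization lemma, no metric of a model domain, no extension theorem, and no convexity or pseudoconvexity of indicatrices. The tools are Taylor's formula, the Schwarz lemma and the maximum principle.

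The test discs and functions are adapted from earlier ones. The arguments for $F_K$ are the usual ones for Krantz's estimate; compare \cite[Lemma 7]{DNT} and \cite[Lemma 6]{NT2}. Bounding $F_S$ from above by two oppositely slanted discs is an idea of \cite[Proposition 2]{FL}; see also \cite[Proposition 5]{DNT}. Combining a M\"obius function with $|w|^{2+\e}$ by a maximum is the idea of \cite[Proposition 3]{FL}, and our version is closest to \cite[Lemma 8]{NT1}. The bound for $F_C$ is the classical Hartogs argument applied to a single derivative.

Section 2 recalls the definitions. Section 3 contains all the estimates and the proof of Theorem \ref{ring}. A change of coordinates then gives Theorem \ref{main} in Section 4.

\section{Background}

Let $\D$ be the unit disc, $\W\subset\C^n$ a domain, $p\in\W$ and $\xi\in\C^n$. Call $u:\W\to[0,1]$ \emph{admissible at $p$} if $u(p)=0$, $u$ is $C^2$ near $p$, and $\log u$ is plurisubharmonic on $\W$. Write $\Lev_u(\xi)=\sum_{i,j}u_{z_i\bar z_j}(p)\xi_i\bar\xi_j$. This Hermitian form is nonnegative, since $u$ has a minimum at $p$. The metrics are
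\begin{align*}
F_K^\W(p,\xi)&=\inf\{1/a: a>0,\ \phi:\D\to\W\text{ holomorphic},\ \phi(0)=p,\ \phi'(0)=a\xi\},\\
F_S^\W(p,\xi)&=\sup\{\Lev_u(\xi)^{1/2}: u\text{ admissible at }p\},\\
F_C^\W(p,\xi)&=\sup\{|df_p(\xi)|: f:\W\to\D\text{ holomorphic},\ f(p)=0\}.
\end{align*}
By their definitions, they are invariant under biholomorphisms and do not change when $\xi$ is multiplied by a number of modulus one.

We recall Sibony's form of the Schwarz lemma \cite{Si}, with its proof.

\begin{lemma}\label{schwarz}
If $u$ is admissible at $p$ and $\phi:\D\to\W$ is holomorphic with $\phi(0)=p$, then $\Lev_u(\phi'(0))\le1$.
\end{lemma}

\begin{proof}
The function $v=u\circ\phi$ is $C^2$ near $0$ and attains its minimum $0$ there, so $v=O(|\z|^2)$. Thus $\log(v/|\z|^2)$ is bounded above near $0$ and extends subharmonically to $\D$. The maximum principle gives $v\le|\z|^2$. Hence $|\z|^2-v$ has a minimum at $0$, and $\Lev_u(\phi'(0))=v_{\z\bar\z}(0)\le1$.
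\end{proof}

\section{Estimation of the metrics in normal coordinates}

We write points as $(z,w)\in\C\times\C^{n-1}$, and put $P_\dd=(\dd,0)$ and $\nu=(1,0)$. In this section $m\ge2$, and $\W$ is any bounded domain that coincides near $0$ with $\{\rho<0\}$, where
\begin{equation}\label{normal}
\rho(z,w)=-\re z+L(w)+o(|z|+|w|^m).
\end{equation}
Here $L$ is real and continuous, is negative somewhere, and satisfies $L(tw)=|t|^mL(w)$ for $t\in\C$. After rescaling $w$, we may assume that $|w|<1$ on $\W$.

\begin{lemma}\label{shape}
There are $c\in(0,1)$ and $\tau\in\C^{n-1}$ such that, for all small $\dd>0$:
\begin{itemize}
\item[(A)] if $x,t\in\C$, $|t|\le1$ and $|x|\le c\max\{\dd,|t|^m\}$, then $(\dd+x,t\tau)\in\W$;
\item[(B)] if $|z+\dd|\le\dd/2$ and $|w|\le c\,\dd^{1/m}$, then $(z,w)\notin\W$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\tau_0$ with $L(\tau_0)=-1$, and put $M=\dd+|t|^m$. For $|x|\le M/2$, \eqref{normal} gives
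$$
\rho(\dd+x,t\tau_0)\le-M/2+o(M).
$$
So there is $r\in(0,1)$ such that these points lie in $\W$ when $\dd,|t|\le r$. This proves (A) with $\tau=r\tau_0$ and any $c\le r^m/2$.

Take $c$ so small that also $|L(w)|\le1/4$ for $|w|\le c$. At the points in (B) we then have $\rho\ge\dd/2-\dd/4+o(\dd)>0$.
\end{proof}

From now on $c$ and $\tau$ are fixed, and $\dd<1$ is small enough for Lemma \ref{shape}.

\begin{prop}\label{upper}
We have
$$
F_K^\W(P_\dd,\nu)\le c^{-1}\dd^{\frac1{2m}-1},\qquad
F_S^\W(P_\dd,\nu)\le c^{-1}\dd^{\frac1m-1},\qquad
F_C^\W(P_\dd,\nu)\le c^{-1}.
$$
\end{prop}

\begin{proof}
Put $a_0=c$, and $a_k=c\,\dd^{1-1/(km)}$ for $k=1,2$. Consider the discs
$$
\phi_{k,\lambda}(\z)=(\dd+a_k\z,\ \lambda\z^k\tau),\qquad \z\in\D,\quad|\lambda|=1,\quad k=0,1,2.
$$
They lie in $\W$ by (A). This is immediate for $k=0$. For $k=1,2$ it follows from $\dd^{1-1/q}|\z|\le\max\{\dd,|\z|^q\}$ with $q=km$.

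\emph{The case $k=2$.} The disc $\phi_{2,1}$ has centre $P_\dd$ and derivative $a_2\nu$ there. So $F_K^\W(P_\dd,\nu)\le1/a_2$.

\emph{The case $k=1$.} Let $u$ be admissible at $P_\dd$. By the parallelogram law and Lemma \ref{schwarz} applied to $\phi_{1,\pm1}$,
$$
2a_1^2\Lev_u(\nu)\le\Lev_u\big((a_1,\tau)\big)+\Lev_u\big((a_1,-\tau)\big)\le2 .
$$
So $F_S^\W(P_\dd,\nu)\le1/a_1$.

\emph{The case $k=0$.} Let $f:\W\to\D$ be holomorphic. By (A), the function $g(t)=\frac{\partial f}{\partial z}(\dd,t\tau)$ is holomorphic near $\overline\D$. Cauchy's estimate for $f\circ\phi_{0,\lambda}$ gives $|g(\lambda)|\le1/a_0$ for $|\lambda|=1$, hence $|g(0)|\le1/a_0$. So $F_C^\W(P_\dd,\nu)\le1/a_0$.
\end{proof}

\begin{prop}\label{lower}
With $s=c\,\dd^{1/m}$, we have
$$
F_K^\W(P_\dd,\nu)\ge\frac{\sqrt s}{10\,\dd},\qquad
F_S^\W(P_\dd,\nu)\ge\frac{s}{10\sqrt3\,\dd},\qquad
F_C^\W(P_\dd,\nu)\ge\frac1{\diam\W}.
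$$
\end{prop}

\begin{proof}
The function $(z-\dd)/\diam\W$ gives the last inequality. For the other two, let
$$
h(z)=\frac{z-\dd}{5(z+\dd)},\qquad\text{so that}\quad h(\dd)=0,\quad h'(\dd)=\frac1{10\,\dd}.
$$
On $\W'=\W\cap\{|w|<s\}$ we have $|z+\dd|>\dd/2$ by (B), and therefore $|z-\dd|\le|z+\dd|+2\dd<5|z+\dd|$. Thus $h$ is holomorphic and $|h|<1$ on $\W'$.

\emph{The Kobayashi metric.} Let $\phi=(\phi_1,\phi_2):\D\to\W$ be holomorphic with $\phi(0)=P_\dd$ and $\phi'(0)=a\nu$, $a>0$. Its $w$-component $\phi_2$ takes values in the unit ball and vanishes to second order at $0$, so $|\phi_2(\z)|\le|\z|^2$ by the Schwarz lemma. Hence $\phi$ maps $\{|\z|<\sqrt s\}$ into $\W'$. Cauchy's estimate for $h\circ\phi_1$ on this disc gives $a/(10\,\dd)\le1/\sqrt s$, as required.

\emph{The Sibony metric.} Choose $\e>0$ with $s^\e>2/3$, and define on $\W$
$$
u(z,w)=\max\left\{\frac{|w|^2+s^2\min\{|h(z)|^2,1\}}{3},\ |w|^{2+\e}\right\},
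$$
where the minimum is $1$ at the pole of $h$. Both entries are continuous and take values in $[0,1]$.

On $\W'$ the first entry equals $(|w|^2+|sh|^2)/3$. Both entries then have plurisubharmonic logarithms, and so does $u$. At a point with $|w|\ge s$, the first entry is at most $\frac23|w|^2<|w|^{2+\e}$, so $u=|w|^{2+\e}$ near that point. Therefore $\log u$ is plurisubharmonic on all of $\W$.

Near $P_\dd$ we have $|w|^\e\le1/3$, so $u=(|w|^2+|sh|^2)/3$ there. Thus $u$ is admissible at $P_\dd$, and $\Lev_u(\nu)=s^2|h'(\dd)|^2/3=s^2/(300\,\dd^2)$.
\end{proof}

\begin{remark}
No localization is needed because $|h|<1$ everywhere outside the small disc $\{|z+\dd|\le\dd/2\}$. The local fact (B) therefore controls $h$ on the whole of $\W'$, however $\W$ is shaped away from $0$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{ring}]
Move $(1/2,0)$ to the origin. Near that point the domain is defined by
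$$
\rho=\tfrac14-|z+\tfrac12|^2-|w|^m=-\re z-|w|^m-|z|^2 ,
$$
which has the form \eqref{normal}. Propositions \ref{upper} and \ref{lower} give the result.
\end{proof}

\section{The metrics on a general domain}

\begin{proof}[Proof of Theorem \ref{main}]
After a translation and a unitary map, $P=0$ and $P_\dd=(\dd,0)$. Then $\nu$ is a unimodular multiple of $(1,0)$, so we may take $\nu=(1,0)$. Let $\rho$ be a $C^2$ defining function with $|\nabla\rho(0)|=1$. In its Taylor expansion, the quadratic terms that involve $z$ or $\bar z$ are $o(|z|)$. Hence
$$
\rho(z,w)=-\re z+\re Q(w)+L(w)+o(|z|+|w|^2),
$$
where $Q$ is a holomorphic quadratic form and $L$ is the Levi form on the complex tangent space $\{z=0\}$. By hypothesis, $L$ is negative somewhere.

The map $(z,w)\mapsto(z-Q(w),w)$ is an automorphism of $\C^n$, and it sends $\W$ to a bounded domain. It fixes each $P_\dd$, its derivative there is the identity, and it changes $|z|+|w|^2$ by at most a bounded factor. In the new coordinates $\rho$ therefore has the form \eqref{normal} with $m=2$. Propositions \ref{upper} and \ref{lower} now give all three estimates.
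\end{proof}

\end{document}
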